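\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S_\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact decay rates for parabolic variational inequalities]{Exact decay rates for the solutions to the parabolic obstacle and thin-obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
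\keywords{parabolic variational inequalities, obstacle problem, thin-obstacle problem, Dirichlet quotient, \L ojasiewicz inequality}

\begin{abstract}
We determine how fast the solutions of the parabolic obstacle and thin-obstacle problems approach equilibrium. In a ball, with no assumption on the free boundary, every solution has an exact exponential rate, which is either infinite or an eigenvalue of a linearized problem, and the first eigenvalue is attained. For the thin-obstacle problem with compact contact set, we exclude the infinite rate: the rates of the non-stationary solutions are precisely the even Dirichlet eigenvalues of the complement of the contact set. On the sphere, we remove the smallness and energy assumptions from a convergence theorem of Colombo, Spolaor and Velichkov, and we find the optimal rate in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

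We study the long-time behavior of the parabolic variational inequality
\begin{equation}\label{e:flow}
\begin{cases}
\big\langle u'(t)+\nabla\F(u(t)),\,v-u(t)\big\rangle\ge0\quad\text{for every}\quad v\in\K,\ t>0,\\
u(0)=u_0\in\K.
\end{cases}
\end{equation}
Here $\F$ is a quadratic integral functional on a ball or on a closed manifold, and $\K$ is the set of functions lying above an obstacle or a thin obstacle. Colombo, Spolaor and Velichkov \cite{CSV} introduced a constrained \L ojasiewicz inequality and deduced two convergence theorems from it. In a ball, every solution tends to the stationary one at least exponentially fast \cite[Theorem 1.7]{CSV}. On the sphere, a solution converges at a polynomial rate, provided that it starts near a certain set of critical points and that its energy remains above theirs \cite[Theorem 1.8]{CSV}.

In this paper we find the true rates in both settings, for all initial data. In the ball, we replace the \L ojasiewicz inequality, which only gives upper bounds, with an almost-monotonicity formula for a Dirichlet quotient. On the sphere, we prove the constrained \L ojasiewicz inequality with the best exponent.

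Section \ref{s:quot} contains the almost-monotonicity formula and its consequences. In Section \ref{s:lower} we rule out superexponential decay. Section \ref{s:loja} treats the problems on the sphere and on manifolds, and the main theorems are deduced in Section \ref{s:proofs}. Before stating them in Subsection \ref{sub:main}, we explain the method and introduce the two problems.

\subsection{The Dirichlet quotient on constrained domains}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$. If $w\ne0$ solves the heat equation in $B_1\subset\R^d$ and vanishes on $\partial B_1$, then $\|\nabla w\|^2/\|w\|^2$ decreases to an eigenvalue, which is the exponential rate of decay of $w$. This classical argument (see \cite{AN,BT}) extends to equations with a superlinear perturbation \cite{FoSa,GGH} and to gradient flows of homogeneous functionals \cite{GM,BB}.

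Now let $\varphi$ be the stationary solution of an obstacle problem in $B_1$, and let $w=u-\varphi$. Since $\varphi$ is only a constrained critical point, $\nu=\nabla\F(\varphi)$ is a non-negative measure on the contact set, and
\begin{equation}\label{e:J}
J(w):=\F(\varphi+w)-\F(\varphi)=\frac12\|\nabla w\|^2+\int w\,d\nu .
\end{equation}
This energy is not homogeneous, and its linear term can make the quotient $N=2J(w)/\|w\|^2$ increase, and even blow up in finite time. We show that, as long as $N$ is bounded, the error caused by this term always satisfies a Dini condition. The reason is that the comparison principle bounds the error by the derivative of a bounded monotone function (Lemma \ref{l:T}), whatever the shape of the contact set. The geometry of the free boundary enters only when we prove that $N$ does not tend to infinity.

\subsection{Obstacle and parabolic obstacle problems}
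We label this case (OB). Let $d\ge2$ and let $g\in H^1(B_1)$ be non-negative, with non-zero trace. We set $X=B_1$ and
$$\F(u)=\int_{B_1}\Big(\frac12|\nabla u|^2+u\Big)dx,\qquad \K=\{u\in g+H^1_0(B_1):u\ge0\text{ on }X\}.$$
Let $\varphi$ be the minimizer of $\F$ in $\K$ and $\Lambda=\{x\in X:\varphi(x)=0\}$ its contact set. Then \eqref{e:J} holds with $\nu=\ind_\Lambda\,dx$. The \emph{critical cone} is
\begin{equation}\label{e:cone}
\cC=\Big\{v\in H^1_0(B_1):v\ge0\text{ quasi-everywhere on }\Lambda,\ \int v\,d\nu=0\Big\}.
\end{equation}
Its \emph{spectrum} $\Sigma$ is the set of numbers $\mu$ for which there is $\psi\in\cC\setminus\{0\}$ with
\begin{equation}\label{e:eig}
\langle\nabla\psi,\nabla(v-\psi)\rangle\ge\mu\langle\psi,v-\psi\rangle\quad\text{for every}\quad v\in\cC.
\end{equation}
The least element of $\Sigma$ is $\mu_1=\min\{\|\nabla v\|^2:v\in\cC,\ \|v\|=1\}$. If the free boundary has no singular points, then it is smooth (see \cite{Ca,PSU}) and $\cC=H^1_0(B_1\setminus\Lambda)$. In general $\cC$ is not a linear space, as the example $\varphi=x_d^2/2$ shows.

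On a closed connected Riemannian manifold $\M$, given $\lambda>0$, we take $X=\M$ and
\begin{equation}\label{e:obM}
\F(u)=\int_\M\Big(\frac12|\nabla u|^2-\frac\lambda2u^2+u\Big),\qquad\K=\{u\in H^1(\M):u\ge0\text{ on }X\}.
\end{equation}
We denote by $\cS$ the set of functions in $\K$ of the form $\frac1\lambda+\phi$, with $-\Delta\phi=\lambda\phi$. On this set $\F$ has the constant value $\Theta=|\M|/(2\lambda)$.

\subsection{Thin-obstacle and parabolic thin-obstacle problems}
In this case, labelled (TH), \emph{all the function spaces consist of functions that are even in $x_d$}. We write $x=(x',x_d)$ and set $X=B_1\cap\{x_d=0\}$. Let $g\in H^1(B_1)$ be non-negative on $X$, with non-zero trace on $\partial B_1$, and let $\F(u)=\frac12\|\nabla u\|^2$. We define $\K$, $\varphi$ and $\Lambda$ as above. The free boundary $\Gamma$ is the relative boundary of $\Lambda$ in $X$. Now \eqref{e:J} holds with
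$$\nu=\nu_0\,\HH^{d-1}|_\Lambda,\qquad\nu_0(x')=-2\partial_d\varphi(x',0^+)\ge0,$$
and $\cC$ and $\Sigma$ are again given by \eqref{e:cone} and \eqref{e:eig}.

\begin{oss}[On the critical cone of the thin-obstacle problem]\label{r:cone}
In the case (TH) we always have $\cC=H^1_0(B_1\setminus\Lambda)$. Indeed, the odd reflection of $\varphi|_{\{x_d>0\}}$ is harmonic across $\Lambda\setminus\Gamma$. Hence $\nu_0$ is analytic there, and positive almost everywhere because $\varphi\not\equiv0$. Moreover, $\Gamma$ has locally finite $\HH^{d-2}$ measure \cite[Theorem 1.1]{FS}, and so zero capacity.
\end{oss}

On the sphere $\M=\mS=\partial B_1$ we take $X=\mS\cap\{x_d=0\}$, an integer $m\ge1$, the eigenvalue $\lambda=\lambda(2m)=2m(2m+d-2)$, and
\begin{equation}\label{e:thS}
\F(u)=\frac12\int_\mS\big(|\nabla u|^2-\lambda u^2\big),\qquad\K=\{u\in H^1(\mS):u\ge0\text{ on }X\}.
\end{equation}
Here $\cS=\{\phi\in\K:-\Delta\phi=\lambda\phi\}$, and the value of $\F$ on $\cS$ is $\Theta=0$.

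\subsection{Main results}\label{sub:main}
The first theorem holds for every boundary datum $g$ as above. We use the convention $\log0=-\infty$.

\begin{teo}[Exact rates for the parabolic obstacle and thin-obstacle problems]\label{t:1}
Consider \eqref{e:flow} in $B_1$, in either of the cases {\rm(OB)} and {\rm(TH)}.
\begin{enumerate}[\rm(i)]
\item For every solution $u$, the rate
$$\mu(u):=-\lim_{t\to\infty}\frac1t\log\|u(t)-\varphi\|_{H^1(B_1)}$$
exists and belongs to $\Sigma\cup\{+\infty\}$. In particular, $\|u(t)-\varphi\|_{H^1}\le e^{-(\mu_1-o(1))t}$.
\item There is a solution with rate $\mu_1$. If $\cC$ is a linear space, then every element of $\Sigma$ is the rate of some solution.
\end{enumerate}
\end{teo}

The exponent in \cite[Theorem 1.7]{CSV} comes from the Poincar\'e inequality in $B_1$ and does not see the contact set. The optimal exponent $\mu_1$ is strictly larger than the first Dirichlet eigenvalue of $B_1$ whenever $\nu\ne0$. For instance, if $d=3$ and $\Lambda=\overline B_\rho$, then $\mu_1=\pi^2/(1-\rho)^2$.

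In the case (OB), the rate $+\infty$ occurs for non-stationary solutions as soon as $\Lambda$ has an interior point. A small bump placed there disappears in finite time, by comparison with $(\eps-t)^+$ and $|x-x_0|^2/(2d)$. For the thin-obstacle problem nothing of this kind happens, whatever the singularities of the free boundary.

\begin{teo}[Absence of superexponential decay]\label{t:2}
Suppose that $\Lambda$ is a compact subset of $B_1$.
\begin{itemize}
\item[(TH)] Every solution with $u_0\ne\varphi$ has a finite rate, and in particular never reaches $\varphi$. The set of the rates of these solutions is exactly the spectrum of the Dirichlet Laplacian in $B_1\setminus\Lambda$, acting on even functions.
\item[(OB)] If the free boundary has no singular points, then every solution either has a finite rate or coincides with $\varphi$ after a finite time.
\end{itemize}
In both cases, a solution of finite rate $\mu$ satisfies $\|u(t)-\varphi\|_{H^1}\le Ct^Ce^{-\mu t}$ for $t\ge1$, with $C$ depending on $u$.
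\end{teo}

The set $\Lambda$ is compact, for example, if the trace of $g$ is continuous on $\partial B_1$ and positive on $\overline X\cap\partial B_1$.

On the sphere the decay depends on the dimension. We set
$$\cR_1(t)=e^{-t},\qquad\cR_2(t)=e^{-\sqrt t},\qquad\cR_n(t)=t^{-\frac2{n-2}}\quad\text{for }n\ge3.$$

\begin{teo}[Unconditional convergence and optimal rates on the sphere]\label{t:3}
Consider \eqref{e:flow} on $\mS\subset\R^d$, $d\ge2$, either for \eqref{e:obM} with $0<\lambda\le2d$, or for \eqref{e:thS}.
\begin{enumerate}[\rm(i)]
\item For every solution $u$, either $\|u(t)\|$ grows exponentially, or there are a stationary solution $\varphi$ and constants $C,c>0$ such that
$$\|u(t)-\varphi\|_{H^1(\mS)}\le C\,\cR_{d-1}(ct)\quad\text{for every}\quad t\ge1.$$
If $\F(u(t))\ge\Theta$ for every $t$, then the second alternative holds and $\varphi\in\cS$.
\item Let $d\ge3$, and let $\lambda=2d$ in the case {\rm(OB)}. There is a solution that converges to a point of $\cS$ and satisfies $\dist_{L^2}(u(t),\cS)\ge c\,\cR_{d-1}(Ct)$ for every $t\ge1$.
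\end{enumerate}
\end{teo}

\begin{oss}
For $d\ge4$ the optimal rate is thus $t^{-2/(d-3)}$. The proof in \cite{CSV} gives $t^{-1/(d-1)}$ for (OB) and $t^{-1/(d-2)}$ for (TH). On any closed manifold of dimension $n$, and for any $\lambda>0$, Proposition \ref{p:rate} gives the rate $\cR_n$ for all the solutions of \eqref{e:obM} whose energy stays above $\Theta$. This improves \cite[Remark 1.9]{CSV} and requires no smallness.
\end{oss}

The closest precedent of Theorems \ref{t:1} and \ref{t:2} is the classification of decay rates by Ghisi, Gobbino and Haraux \cite{GGH}. It concerns semilinear equations whose nonlinearity has order greater than one, and does not apply to \eqref{e:flow}. We rely on three external tools: the conical differentiability theorem of Mignot \cite{Mi}, the Minkowski estimate for the thin free boundary of Focardi and Spadaro \cite{FS}, and the backward uniqueness theorem in a half-space of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}.

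For Theorem \ref{t:3} we keep the scheme of \cite{CSV}, which goes back to Simon \cite{Si}; related arguments appear in \cite{Shi,SV}. The gain in the exponent comes from a capacity estimate. An estimate of this kind, with the same power $1+\frac2{d-1}$, was used by Savin and Yu \cite[Section 2 and Remark 4.1]{SY} for the blow-ups of the stationary thin-obstacle problem.

Some cases are left open. We do not know whether superexponential decay without finite-time arrival can occur when $\Lambda$ reaches $\partial B_1$, or in the case (OB) when there are singular points. We also do not know whether all bounded solutions of \eqref{e:obM} on $\mS$ converge when $\lambda>2d$.

\section{Asymptotic behavior of the Dirichlet quotient}\label{s:quot}

\subsection{Strong solutions}
In all the problems above, $\F+\frac\lambda2\|\cdot\|^2$, extended by $+\infty$ outside $\K$, is convex and lower semicontinuous on $L^2$; in the ball we put $\lambda=0$. For $u\in\K$ and $f\in L^2$, we write $f\in\partial\F(u)$ if $\langle\nabla\F(u)-f,v-u\rangle\ge0$ for every $v\in\K$. In this case
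\begin{equation}\label{e:convex}
\F(v)\ge\F(u)+\langle f,v-u\rangle+\tfrac12\|\nabla(v-u)\|^2-\tfrac\lambda2\|v-u\|^2\quad\text{for every}\quad v\in\K.
\end{equation}
We recall the following facts from \cite[Chapter III]{Br}. For every $u_0\in\K$, problem \eqref{e:flow} has a unique global solution. It is continuous in $L^2$ for $t\ge0$ and locally Lipschitz for $t>0$. Its right derivative $-f(t)$ exists for every $t>0$, we have $f(t)\in\partial\F(u(t))$, and $e^{-\lambda t}\|f(t)\|$ is non-increasing. For $0\le t_1<t_2$,
\begin{equation}\label{e:energy}
\F(u(t_1))-\F(u(t_2))=\int_{t_1}^{t_2}\|f\|^2\,dt\ge\frac{\|u(t_2)-u(t_1)\|^2}{t_2-t_1}.
\end{equation}
Two solutions satisfy $\|u(t)-\tilde u(t)\|\le e^{\lambda t}\|u_0-\tilde u_0\|$. It follows that, for fixed $t>0$, $\|f(t)\|$ is bounded when $u_0$ is bounded in $H^1$. By \eqref{e:convex}, $\F(u(t))$ is then a continuous function of $u_0\in\K\subset H^1$.

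\subsection{The perturbed stationary problem}
For the rest of this section we work in $B_1$, in both cases (OB) and (TH). Let $K=\K-\varphi\subset H^1_0(B_1)$; its elements are non-negative on $\Lambda$. For $f\in L^2$, let $w=Tf\in K$ be the unique solution of
\begin{equation}\label{e:T}
\langle\nabla w,\nabla(v-w)\rangle+\int(v-w)\,d\nu\ge\langle f,v-w\rangle\quad\text{for every}\quad v\in K.
\end{equation}
Then $T0=0$ and $T$ is Lipschitz from $H^{-1}$ to $H^1_0$. Let $T_0f$ be the minimizer of $\frac12\|\nabla v\|^2-\langle f,v\rangle$ in $\cC$, so that \eqref{e:eig} reads $\psi=T_0(\mu\psi)$. Mignot's theorem (\cite{Mi}, see also \cite{Ha}) states that the solution of an obstacle problem is directionally differentiable with respect to the right-hand side, and that the derivative solves the variational inequality in the critical cone. Here this means that
\begin{equation}\label{e:mignot}
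h^{-1}T(hf)\to T_0f\quad\text{strongly in }H^1_0\text{ as }h\to0^+.
\end{equation}
The maps on the left are uniformly Lipschitz on $H^{-1}$, and $L^2\subset H^{-1}$ is compact. So the convergence is uniform on bounded subsets of $L^2$. We define
$$b(f)=\int Tf\,d\nu\ge0,\qquad\omega(h)=\sup_{0<\|f\|\le h}\frac{b(f)}{\|f\|^2},\qquad\Omega(h)=\int_0^h\frac{b(r)}{r^3}\,dr,$$
where $b(r)$ is the value of $b$ at the constant function $r$.

\begin{lm}\label{l:T}
Let $w=Tf$, and extend $w$ and $f$ by zero outside $B_1$.
\begin{enumerate}[\rm(a)]
\item $b(f)\le\langle f,w\rangle-\|\nabla w\|^2=o(\|f\|^2)$ as $\|f\|\to0$. In particular, $\omega(0^+)=0$.
\item In the sense of distributions in $\R^d$,
$$-\Delta w^++\ind_{\{w>0\}}\nu\le f\ind_{\{w>0\}}\qquad\text{and}\qquad-\Delta w^-\le-f\ind_{\{w<0\}}.$$
\item If $2f\le f_1+f_2$, then $2Tf\le Tf_1+Tf_2$, and so $2b(f)\le b(f_1)+b(f_2)$.
\item $\Omega(h)<\infty$ for every $h>0$. In particular, $\Omega(0^+)=0$.
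\end{enumerate}
\end{lm}

\begin{proof}
(a) The inequality is \eqref{e:T} with $v=0$. The estimate follows from the uniform convergence in \eqref{e:mignot}, since $\langle f,T_0f\rangle=\|\nabla T_0f\|^2$.

(b) Let $0\le\zeta\in C_c^\infty(\R^d)$, which we may take even in the case (TH). For small $\tau>0$, the functions $v=w\mp\tau\zeta\min\{w^\pm/\eps,1\}$ belong to $K$. We insert them in \eqref{e:T}, discard the term containing $\zeta|\nabla w|^2$, which has a favorable sign, and let $\eps\to0$. For the second inequality we use that $w^-=0$ on $\Lambda$.

(c) By \eqref{e:T}, $-\Delta Tf_i+\nu\ge f_i$. Hence $z=\frac12(Tf_1+Tf_2)\in K$ satisfies $-\Delta z+\nu\ge f$. Testing this with $(w-z)^+$, and \eqref{e:T} with $v=\min\{w,z\}$, we get $\nabla(w-z)^+=0$.

(d) By (c), $T(h)\ge T0=0$ for a constant $h>0$. Thus $z_h=T(h)/h$ is the minimizer of
\begin{equation}\label{e:Eh}
\mathcal E_h(z)=\frac12\|\nabla z\|^2+\frac1h\int z\,d\nu-\int_{B_1}z\,dx
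\end{equation}
in the set $\{z\in H^1_0:z\ge0\}$, which does not depend on $h$. Let $\mathfrak m(h)=\mathcal E_h(z_h)$, so that $\mathfrak m(h)\le\mathcal E_h(0)=0$. For $h'<h$, minimality gives
$$\Big(\frac1{h'}-\frac1h\Big)\int z_{h'}\,d\nu\le\mathfrak m(h')-\mathfrak m(h)\le\Big(\frac1{h'}-\frac1h\Big)\int z_h\,d\nu.$$
Since $z_h$ is continuous in $h$, we obtain $\mathfrak m'(h)=-b(h)/h^3$. Therefore
\begin{equation}\label{e:Omega}
\Omega(h)=\mathfrak m(0^+)-\mathfrak m(h)<\infty.\qedhere
\end{equation}
\end{proof}

\subsection{The almost-monotonicity formula}
Let $u$ be a solution with $u_0\neq\varphi$ and let $w=u-\varphi$. Then $w(t)=Tf(t)$, where $f=-w'$. Let $t_*\in\,]0,\infty]$ be the first time at which $w$ vanishes. For $t<t_*$ we set
$$N=\frac{2J(w)}{\|w\|^2},\qquad\kappa=\frac{\langle f,w\rangle}{\|w\|^2},\qquad\xi=f-\kappa w,\qquad\theta=\frac{\|\xi\|}{\kappa\|w\|},\qquad s=-\log\|w\|.$$
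By Lemma \ref{l:T} (a) and the Poincar\'e inequality,
\begin{equation}\label{e:Nk}
1\le\frac{\|\nabla w\|^2}{\|w\|^2}\le\kappa\qquad\text{and}\qquad N\le\kappa+\frac{b(f)}{\|w\|^2}\le2\kappa.
\end{equation}
Since $ds/dt=\kappa$, we can use $s$ as a time variable, and $s\to\infty$ as $t\to t_*$. As $\xi\perp w$, we have $\|f\|^2=\kappa^2(1+\theta^2)\|w\|^2$. Hence \eqref{e:energy} and \eqref{e:Nk} give, almost everywhere,
\begin{equation}\label{e:dN}
\frac12\frac{dN}{ds}=N-\kappa(1+\theta^2)\le\frac{b(f)}{\|w\|^2}-\kappa\theta^2.
\end{equation}
In particular,
\begin{equation}\label{e:incr}
\frac{dN}{ds}>0\qquad\Longrightarrow\qquad\theta\le1,\quad\frac N2\le\kappa\le N,\quad\|f\|\le2N\|w\|.
\end{equation}
Next, suppose that $N(t)\le R$ and let $\tau=1/(2R)$. By \eqref{e:energy} and the monotonicity of $\|f\|$, both $\tau^{-1}\|w(t+\tau)-w(t)\|^2$ and $\tau\|f(t+\tau)\|^2$ are at most $\frac R2\|w(t)\|^2$. Thus
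\begin{equation}\label{e:step}
\|w(t+\tau)\|\ge\tfrac12\|w(t)\|\qquad\text{and}\qquad\|f(t+\tau)\|\le2R\|w(t+\tau)\|.
\end{equation}

\begin{prop}[Almost-monotonicity]\label{p:mono}
There is a dimensional constant $C_d$ with the following property. Let $R\ge1$ and $A=C_dR^{d+1}$. Suppose that, at some time $t_0\in[0,t_*[$,
$$A^2\omega\big(A\|w(t_0)\|\big)\le1\qquad\text{and}\qquad N(t_0)+A^2\Omega\big(A\|w(t_0)\|\big)<R.$$
Then $t_*=\infty$ and $N+A^2\Omega(A\|w\|)$ is non-increasing on $[t_0,\infty[$.
\end{prop}

\begin{proof}
Let $[t_0,t_1[$ be the maximal interval on which $w\ne0$ and $N<R$. It is enough to prove the monotonicity there. Indeed, $N$ then stays below a constant smaller than $R$, and \eqref{e:step} forces $t_1=\infty$.

Since $\Omega(Ae^{-s})$ is non-increasing, we only have to consider the times at which $dN/ds>0$, and so \eqref{e:incr} holds. Let $G$ be the inverse of the Dirichlet Laplacian $-\Delta$ in $B_1$. Lemma \ref{l:T} (b) gives $|w|\le G|f|$, and hence $|f|\le RG|f|+|\xi|$. Iterating,
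$$|f|\le R^dG^d|f|+\sum_{j=0}^{d-1}R^jG^j|\xi|.$$
The operator $G^d$ is bounded from $L^2$ to $L^\infty$. So, if $C_d$ is large enough,
$$2|f|\le A\|w\|+\tilde\xi,\qquad\text{where}\qquad\|\tilde\xi\|\le A\theta\|w\|\le A\|w(t_0)\|.$$
By Lemma \ref{l:T} (c) and the assumption on $\omega$, we get $2b(f)\le b(A\|w\|)+\theta^2\|w\|^2$. Since $\kappa\ge1$, \eqref{e:dN} yields
\[\frac{dN}{ds}\le e^{2s}\,b(Ae^{-s})=-A^2\frac d{ds}\Omega(Ae^{-s}).\qedhere\]
\end{proof}

\begin{prop}[Limit of the quotient]\label{p:limit}
Either $N\to\infty$ as $t\to t_*$ and $\mu(u)=+\infty$, or $t_*=\infty$, $N$ converges to some $\mu\in\Sigma$, and $\mu(u)=\mu$.
\end{prop}

\begin{proof}
Suppose that $N\to\infty$. If $t_*<\infty$, there is nothing to prove. Otherwise $\kappa\ge N/2$ gives $s/t\to\infty$. As $J(w)$ is non-increasing and $J(w)\le\langle f,w\rangle$,
$$\|\nabla w(t+1)\|^2\le2\int_t^{t+1}\langle f,w\rangle\le\|w(t)\|^2.$$
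Hence $\mu(u)=+\infty$.

If $\liminf N<\infty$, then Proposition \ref{p:mono} applies at a late time, with $R=2+\liminf N$. So $t_*=\infty$ and $N$ has a finite limit $\mu$. By \eqref{e:step}, $\|f\|\le2R\|w\|$ for large $t$. Lemma \ref{l:T} (a) then gives $\kappa-N\to0$, so that $s/t\to\mu$. Since $\|w\|^2\le\|\nabla w\|^2\le N\|w\|^2$, we get $\mu(u)=\mu$.

As $N$ converges, the identity in \eqref{e:dN} shows that $\theta\to0$ along a sequence $t_j\to\infty$. Along a subsequence, $w/\|w\|$ converges in $L^2$ to some $\psi$ with $\|\psi\|=1$, and so $f/\|w\|\to\mu\psi$. By \eqref{e:mignot}, $\psi=T_0(\mu\psi)$, that is, $\mu\in\Sigma$.
\end{proof}

\begin{prop}[Solutions with a prescribed rate]\label{p:real}
There is a solution with rate $\mu_1$. If $\cC$ is a linear space, then there is a solution with rate $\mu$ for every $\mu\in\Sigma$.
\end{prop}

\begin{proof}
The cone $\cC$ is stable under taking absolute values, so there is a minimizer $\psi\ge0$ for $\mu_1$. If $0\le\zeta\in H^1_0$, then $(\psi-\eps\zeta)^+\in\cC$. Therefore $\mu_1(1-2\eps\langle\psi,\zeta\rangle)\le\|\nabla(\psi-\eps\zeta)\|^2$, which gives $-\Delta\psi\le\mu_1\psi$. Take $w(0)=\psi$. By Lemma \ref{l:T} (b), $w^-$ is subcaloric, so $w\ge0$. Choosing $v=w+\psi$ in \eqref{e:T}, we find
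$$\frac d{dt}\langle w,\psi\rangle\ge-\langle\nabla w,\nabla\psi\rangle\ge-\mu_1\langle w,\psi\rangle.$$
Thus $\|w(t)\|\ge e^{-\mu_1t}$, and the rate is $\mu_1$ by Proposition \ref{p:limit}.

Now let $\cC$ be linear. Then $\Sigma$ is the discrete spectrum of the self-adjoint operator $\mathcal A$ associated with the Dirichlet form on $\cC$. We use a topological shooting argument. Let $\mu>\mu_1$ be an eigenvalue and $\psi$ a normalized eigenfunction. Let $V$ be the span of the eigenfunctions with eigenvalue less than $\mu$, and $P$ the $L^2$ projection onto $V$. Fix $\beta>0$ with $\Sigma\cap[\mu-8\beta,\mu+8\beta]=\{\mu\}$. For $a\in V$ with $\|a\|\le1$, let $w_a$ be the solution with
$$w_a(0)=T\big(h\,\mathcal A(\psi+a)\big),$$
and let $N_a$ be its quotient. By \eqref{e:mignot} and Lemma \ref{l:T} (a), as $h\to0$ we have $w_a(0)/h\to\psi+a$ and $N_a(0)\to\|\nabla(\psi+a)\|^2/\|\psi+a\|^2$, uniformly in $a$. We claim that, for small $h$:
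\begin{enumerate}[(1)]
\item $N_a(0)\le\mu+\beta$, and $N_a(0)\le\mu-3\beta$ if $\|a\|=1$;
\item $w_a$ never vanishes, and $N_a(t_2)\le N_a(t_1)+\beta$ whenever $t_1\le t_2$;
\item if $Pw_a(t)=0$, then $N_a(t)\ge\mu-\beta$.
\end{enumerate}
Property (1) follows from the choice of $\beta$, and (2) from Proposition \ref{p:mono}. If (3) failed along a sequence $h\to0$, the corresponding functions $z=w_a(t)/\|w_a(t)\|$ would satisfy $\|\nabla z\|^2\le\mu-\beta$ and $\int z\,d\nu\le Ch$. A weak limit would be a unit vector of $\cC$, orthogonal to $V$, with Dirichlet integral less than $\mu$. This is impossible.

By (1)--(3), $Pw_a(t)\ne0$ for $\|a\|=1$ and every $t\ge0$. The map $a\mapsto Pw_a(t)/h$ is close to the identity at $t=0$, so it has degree one for every $t$. Hence it has a zero $a_t$, and $N_{a_t}\ge\mu-2\beta$ on $[0,t]$ by (2) and (3). Let $a$ be a limit point of $a_t$ as $t\to\infty$. By continuous dependence, $|N_a(t)-\mu|\le2\beta$ for every $t>0$. By Proposition \ref{p:limit}, this solution has rate $\mu$.
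\end{proof}

\section{Lower bounds on the decay}\label{s:lower}

In this section we assume the hypotheses of Theorem \ref{t:2}, and the constants may depend on $\varphi$. We also assume that $\Lambda\ne\emptyset$, and we set $\delta(x)=\dist(x,\Lambda)$. We will show that $\omega(h)$ and $\Omega(h)$ are $O(1/|\log h|)$. We will also show that $N$ grows more slowly than any power of $s$, unless it grows exponentially. The first possibility is then handled by Proposition \ref{p:mono}, and the second one by backward uniqueness.

\subsection{A logarithmic estimate of the error}
In the case (TH) we use \cite[Proposition 6.1]{FS}. It states that, if a non-zero solution of the thin-obstacle problem in $B_{2\rho}(y)$, with $y_d=0$, has frequency at most $N_0$ at scale $\rho$ at the free boundary points in $\overline B_\rho(y)$, then the $r$-neighborhood of its free boundary has measure at most $C(N_0)r^2\rho^{d-2}$ in $B_\rho(y)$, for every $r<\rho$. The frequency is monotone in the radius and continuous in the center, so it is uniformly bounded at small scales on the compact set $\Lambda$. By a covering argument,
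\begin{equation}\label{e:mink}
\big|B_\rho(y)\cap\{\dist(\cdot,\Gamma)<r\}\big|\le Cr^2\rho^{d-2}\quad\text{for every}\quad y\in\R^d,\ r>0,\ 0<\rho\le2.
\end{equation}

\begin{lm}\label{l:sub}
In the case {\rm(TH)} there is $a>0$ such that $\HH^{d-1}(\Lambda\cap\{\nu_0<\tau\})\le C\tau^a$ for every $\tau>0$.
\end{lm}

\begin{proof}
By Almgren's monotonicity formula \cite{ACS}, there are $N_0\ge1$ and $r_0>0$ such that, for $x\in\Lambda$ and $r\le r_0$,
$$r\int_{B_r(x)}|\nabla\varphi|^2\le N_0\int_{\partial B_r(x)}\varphi^2\qquad\text{and}\qquad\int_{\partial B_r(x)}\varphi^2\ge cr^{d-1+2N_0}.$$
If $\dist(x,\Gamma)>r$, the odd reflection of $\varphi$ is harmonic in $B_r(x)$. Rescale it to $B_1$ and normalize it in $L^2(\partial B_1)$. The result lies in the family of odd harmonic functions $\phi$ with $\|\phi\|_{L^2(\partial B_1)}=1$ and $\|\nabla\phi\|^2\le N_0$. This family is compact in $C^\infty_{loc}(B_1)$.

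For each such $\phi$, the analytic function $\partial_d\phi(\cdot,0)$ is not identically zero. By compactness, at each point of $X\cap\overline B_{1/2}$ it has a directional derivative, of bounded order, which is bounded away from zero. The one-dimensional sublevel set estimate of van der Corput and Fubini's theorem then give
$$\HH^{d-1}\big(X\cap B_{1/2}\cap\{|\partial_d\phi|<\eps\}\big)\le C\eps^{a_0},$$
with $C$ and $a_0>0$ independent of $\phi$.

We cover $\Lambda\cap\{\dist(\cdot,\Gamma)>r\}$ with at most $Cr^{1-d}$ balls $B_{r/2}(x)$ centered in this set. By \eqref{e:mink}, the rest of $\Lambda$ has measure at most $Cr$. Thus $\HH^{d-1}(\Lambda\cap\{\nu_0<\tau\})\le Cr+C(\tau r^{-N_0})^{a_0}$. For small $\tau$ we choose $r=\tau^{1/(2N_0)}$.
\end{proof}

\begin{lm}\label{l:log}
There are $\alpha\in\,]0,1[$ and $C>0$ with the following property. Let $w=Tf$, with $h=\|f\|>0$ small enough, and let $L=|\log h|$. Then, for every $\ell\in[h^\alpha,1]$,
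\begin{equation}\label{e:log}
b(f)\le\frac C{L^2}\|\nabla w\|^2+\frac CL\int_{\{\delta<2\ell\}}\big(\ell^{-2}w^2+\ell^2f^2\big)dx+Ch^{2+\alpha}.
\end{equation}
In the case {\rm(OB)} the middle term can be omitted. Moreover, for small $h$,
\begin{equation}\label{e:moduli}
\omega(h)+\Omega(h)\le C/|\log h|.
\end{equation}
\end{lm}

\begin{proof}
Let $z=w^+$. Let $Y=\Lambda$ in the case (TH), and $Y=\partial\Lambda$ in the case (OB). In the latter case $\Lambda$ is the closure of a smooth open set. Recall that $\|\nabla w\|\le Ch$.

\emph{Step 1. There is $a\in\,]0,1[$ such that}
\begin{equation}\label{e:trace}
\int_Yz^2\,d\HH^{d-1}\le Ch^{2+2a}.
\end{equation}
By Lemma \ref{l:T} (b), $\nu(\{w>0\})\le\int|f|\le Ch$. In the case (TH), Lemma \ref{l:sub} with $\tau=\sqrt h$ shows that $\HH^{d-1}(\Lambda\cap\{w>0\})$ is bounded by a positive power of $h$. Since traces of $H^1$ functions belong to $L^q(X)$ for some $q>2$, H\"older's inequality gives \eqref{e:trace}. In the case (OB) we have $|\Lambda\cap\{w>0\}|\le Ch$. So $\|z\|_{L^2(\Lambda)}\le Ch^{1+2a}$ by the Sobolev inequality, and we use $\|z\|^2_{L^2(\partial\Lambda)}\le C\|z\|_{L^2(\Lambda)}\|z\|_{H^1}$.

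\emph{Step 2. A cut-off.} Let $r=h^{a/2}$. Let $\eta=1$ where $\delta\le r^2$, $\eta=0$ where $\delta\ge r$, and $\eta=\log(r/\delta)/\log(1/r)$ in between. Then $|\nabla\eta|\le C/(L\delta)$. Taking $v=w-\eta^2z$ in \eqref{e:T}, we get
\begin{equation}\label{e:cacc}
b(f)+\|\nabla(\eta z)\|^2\le\int|\nabla\eta|^2z^2\,dx+h\|\eta z\|.
\end{equation}
We will bound this by the right-hand side of \eqref{e:log}. The function $\eta z$ vanishes outside a set of measure $Cr$. Hence, by the Sobolev inequality, $h\|\eta z\|\le Ch^{2+\alpha}$ for some $\alpha\in\,]0,a/2]$.

Let $U$ be the union of the segments of length $r$ that leave $\Lambda$ from a point of $Y$, orthogonally to the hyperplane in the case (TH) and to $Y$ in the case (OB). On each of them $\delta$ is the arclength, and Hardy's inequality gives
$$\int_{r^2}^r\frac{z^2}{\delta^2}\,d\delta\le8\int_0^r|\partial_\delta z|^2\,d\delta+\frac{2z(0)^2}{r^2}.$$
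Integrating over $Y$ and using \eqref{e:trace}, we obtain
$$\int_U|\nabla\eta|^2z^2\,dx\le CL^{-2}\|\nabla w\|^2+Ch^{2+a}.$$
In the case (OB), $\nabla\eta$ vanishes outside $U$, and \eqref{e:log} is proved.

\emph{Step 3. The contribution of the thin free boundary.} In the case (TH), let $d\varrho=|\nabla\eta|^2\ind_{\R^d\setminus U}\,dx$. Where this density is non-zero, we have $r^2\le\delta=\dist(\cdot,\Gamma)\le r$. We split this range into at most $CL$ dyadic intervals and apply \eqref{e:mink} to each of them. This gives
\begin{equation}\label{e:frost}
\varrho(B_\rho(y))\le CL^{-1}\rho^{d-2}\quad\text{for every}\quad y\in\R^d,\ \rho\le1.
\end{equation}
Now $-\Delta z\le|f|$, and the Green function of $B_\ell$ with pole at the origin is at most $C\ell^{1/2}|x|^{3/2-d}$ for every $d\ge2$. The mean value inequality and the Cauchy--Schwarz inequality therefore give, for almost every $x$,
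$$z(x)^2\le C\ell^{-d}\int_{B_\ell(x)}w^2\,dy+C\ell^{3/2}\int_{B_\ell(x)}|x-y|^{\frac52-d}f(y)^2\,dy.$$
By \eqref{e:frost}, $\int_{B_\ell(y)}|x-y|^{5/2-d}\,d\varrho(x)\le CL^{-1}\ell^{1/2}$. We integrate the bound for $z^2$ with respect to $\varrho$ and use Fubini's theorem. Since $r\le\ell$, we find that $\int z^2\,d\varrho$ is bounded by the middle term of \eqref{e:log}.

\emph{Step 4. Proof of \eqref{e:moduli}.} Taking $\ell=1$, we see that both sides of \eqref{e:cacc} are at most $Ch^2/L$. This bounds $\omega$. Applied to a constant right-hand side, it also gives $\|\nabla(\eta z_h)\|^2\le C/|\log h|$, where $z_h$ is the minimizer of \eqref{e:Eh}. Both functions $(1\pm\eta)z_h$ are admissible, so the first variation of $\mathcal E_h$ in the direction $\eta z_h$ vanishes. Hence
$$\mathcal E_h\big((1-\eta)z_h\big)=\mathfrak m(h)+\tfrac12\|\nabla(\eta z_h)\|^2.$$
Since $(1-\eta)z_h=0$ on $\Lambda$, the left-hand side does not change if we replace $\mathcal E_h$ by $\mathcal E_{h'}$. It is thus at least $\mathfrak m(0^+)$, and \eqref{e:Omega} concludes the proof.
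\end{proof}

\subsection{Non-concentration and backward uniqueness}
The next two lemmas concern the case (TH). The first one says that an approximate eigenfunction has little mass within one wavelength of the contact set.

\begin{lm}\label{l:conc}
Let $w=Tf\ne0$, let $\kappa$, $\xi$, $\theta$ be as in Section \ref{s:quot}, and set $\ell=\kappa^{-1/2}$. If $\kappa$ is large enough, then
$$\int_{\{\delta<2\ell\}}w^2\,dx\le C(\theta+\ell)^{1/3}\|w\|^2.$$
\end{lm}

\begin{proof}
We may assume that $\vartheta:=\theta+\ell\le1$. Fix an even function $\chi\in C_c^\infty(B_1)$ equal to one near $\Lambda$. Set $v=\chi w$ and $\zeta=\chi\xi-2\nabla\chi\cdot\nabla w-w\Delta\chi$. Then $-\Delta v=\kappa v+\zeta$ in $\{x_d\ne0\}$ and, by \eqref{e:Nk},
$$\|\nabla v\|\le C\ell^{-1}\|w\|\qquad\text{and}\qquad\|\zeta\|\le C\vartheta\ell^{-2}\|w\|.$$
For $y>0$ we have $v\in H^2(\{x_d>y\})$, and we define
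$$M(y)=\int_{\{x_d=y\}}v^2\,dx',\qquad P(y)=\int_{\{x_d=y\}}\big((\partial_dv)^2-|\nabla_{x'}v|^2+\kappa v^2\big)\,dx'.$$
The Rellich identity $P'(y)=-2\int_{\{x_d=y\}}\zeta\,\partial_dv\,dx'$ and $P(1)=0$ give $|P|\le C\vartheta\ell^{-3}\|w\|^2$.

Let $\phi=\phi(x_d)$ be even and Lipschitz, with values in $[0,1]$. For small $\tau>0$ we can test \eqref{e:T} with $(1-\tau\phi\chi^2)w$. Since $w\ge0$ on $\Lambda$, this gives $\langle\nabla w,\nabla(\phi\chi v)\rangle\le\langle f,\phi\chi v\rangle$, which is the same as
$$\langle\nabla v,\nabla(\phi v)\rangle\le\langle\kappa v+\zeta,\phi v\rangle.$$
Letting $\phi$ tend to $\ind_{[-y,y]}$, we obtain
\begin{align*}
M'(y)&\ge\int_{\{|x_d|<y\}}\big(|\nabla v|^2-\kappa v^2-\zeta v\big)\,dx\\
&\ge-2\int_0^yP-\|\zeta\|\,\|v\|\ge-C\vartheta\ell^{-2}\Big(1+\frac y\ell\Big)\|w\|^2.
\end{align*}
Let $R=4\vartheta^{-1/3}$. For $0<y_0<2\ell<y<R\ell$ it follows that $M(y_0)\le M(y)+C\vartheta R^2\ell^{-1}\|w\|^2$. Averaging in $y$, we get
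$$\ell M(y_0)\le C\big(R^{-1}+\vartheta R^2\big)\|w\|^2\le C\vartheta^{1/3}\|w\|^2.$$
We integrate in $y_0$ and note that $\chi=1$ on $\{\delta<2\ell\}$ when $\kappa$ is large.
\end{proof}

We use the following special case of the theorem of \cite{ESS}: \emph{a bounded solution of the heat equation in $H\times\,]-2,0]$, where $H$ is an open half-space, vanishes identically if it vanishes at $t=0$.} No condition is imposed on $\partial H$.

\begin{lm}\label{l:ess}
In the case {\rm(TH)}, if $t_*<\infty$, then $\|w(t)\|=O\big((t_*-t)^k\big)$ as $t\to t_*$, for every $k$.
\end{lm}

\begin{proof}
By Lemma \ref{l:T} (b), $|w|$ is subcaloric in $\R^d\times\,]0,\infty[$. So $|w(t_2)|\le e^{(t_2-t_1)\Delta}|w(t_1)|$ for $t_1<t_2$, where $e^{t\Delta}$ is the heat semigroup of $\R^d$. In particular, $S(\tau)=\|w(t_*-\tau)\|_{L^\infty}$ is finite, positive and non-decreasing for $0<\tau<t_*$. It is enough to prove that $S(\tau)/S(2\tau)\to0$ as $\tau\to0$.

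Suppose that $S(\tau_j)\ge2cS(2\tau_j)$ for some $c>0$ and $\tau_j\to0$. Then we can choose $x_j\in B_1$ so that the functions
$$W_j(x,t)=\frac{w(t_*+\tau_jt,\ x_j+\sqrt{\tau_j}\,x)}{S(2\tau_j)}$$
satisfy $|W_j|\le1$ for $t\ge-2$, $W_j=0$ for $t\ge0$, and
\begin{equation}\label{e:nonzero}
\big(e^{\Delta/2}|W_j(\cdot,-\tfrac32)|\big)(0)\ge c.
\end{equation}
Along a subsequence, the rescaled balls converge to a set $\Pi$, which is $\R^d$ or a half-space. The rescaled hyperplanes $\{x_d=0\}$ converge to a set $Z$, which is empty or a hyperplane. If $Z$ and $\partial\Pi$ are both non-empty, then they are orthogonal.

The function $w$ is caloric in $B_1\setminus X$ and vanishes on $\partial B_1$. By interior and boundary estimates, a subsequence of $W_j$ converges locally uniformly in $(\R^d\setminus Z)\times\,]-2,\infty[$. The limit $W$ is bounded and caloric in $\Pi\setminus Z$, and it vanishes outside $\Pi$ and for $t\ge0$. After an odd reflection across $\partial\Pi$, it is caloric in $\R^d\setminus Z$. Thus $W=0$ by \cite{ESS}. By dominated convergence, this contradicts \eqref{e:nonzero}.
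\end{proof}

\subsection{The growth of the quotient}

\begin{prop}\label{p:growth}
In both cases {\rm(OB)} and {\rm(TH)}, if $N\to\infty$ as $t\to t_*$, then $t_*<\infty$ and there are $c,\eps>0$ such that $\|w(t)\|\ge c(t_*-t)^{1/\eps}$ for $t<t_*$ close to $t_*$.
\end{prop}

\begin{proof}
Let $\eps=\alpha/8$. Consider a large $s$ at which $N\le e^{\eps s}$ and $dN/ds>0$. By \eqref{e:incr}, $h=\|f\|\le2e^{-(1-\eps)s}$ and $\ell=\kappa^{-1/2}\ge e^{-\eps s/2}$. Hence
$$L\ge s/2,\qquad\ell\ge h^\alpha,\qquad h^{2+\alpha}\le4N^2h^\alpha\|w\|^2\le s^{-2}\|w\|^2.$$
In the case (TH), the identity $f=\kappa w+\xi$, the bound $\theta\le1$ and Lemma \ref{l:conc} give
$$\int_{\{\delta<2\ell\}}\big(\ell^{-2}w^2+\ell^2f^2\big)\le3\kappa\int_{\{\delta<2\ell\}}w^2+2\kappa\theta^2\|w\|^2\le C\kappa(\theta+\ell)^{1/3}\|w\|^2.$$
We insert \eqref{e:log} in \eqref{e:dN} and use Young's inequality. In both cases,
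$$\frac12\frac{d\log N}{ds}\le\frac1{2\kappa}\frac{dN}{ds}\le\frac C{s^2}+\frac Cs\big(\theta^{1/3}+\ell^{1/3}\big)-\theta^2\le\frac C{s^{6/5}}+\frac C{sN^{1/6}}.$$
Let $\gamma=\frac1{4(d+1)}$. Since $N\to\infty$, there is $s_0$ such that
$$\frac{d\log N}{ds}\le\frac\gamma s<\eps\quad\text{for almost every }s\ge s_0\text{ at which }N\le e^{\eps s}.$$

Suppose that $N<e^{\eps s}$ at some $s\ge s_0$. Then this inequality persists, and so $N\le Cs^\gamma$ from then on. At a late time $s$, take $R=N+1$ and let $A$ be as in Proposition \ref{p:mono}. Then $A^2\le Cs^{1/2}$ and, by \eqref{e:moduli},
$$A^2\omega(Ae^{-s})+A^2\Omega(Ae^{-s})\le Cs^{-1/2}<1.$$
By Proposition \ref{p:mono}, $N$ is bounded, which is a contradiction.

Hence $2\kappa\ge N\ge e^{\eps s}$ for every $s\ge s_0$, and $t_*-t=\int_s^\infty\kappa^{-1}\le Ce^{-\eps s}=C\|w(t)\|^\eps$.
\end{proof}

\section{Sharp constrained \L ojasiewicz inequalities on manifolds}\label{s:loja}

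We treat \eqref{e:obM} and \eqref{e:thS} together, and we set $n=\dim\M$. Let $\cL=-\Delta-\lambda$ and $Q(v)=\langle\cL v,v\rangle$. Let $E$ be the kernel of $\cL$ and $E_-$ its negative spectral subspace, with $L^2$ projections $P$ and $P_-$. We put $p_0=1/\lambda$ in the case (OB) and $p_0=0$ in the case (TH). Then $\cS=\K\cap(p_0+E)$. For $u\in\K$ we write
$$u=q+v,\qquad q=p_0+P(u-p_0),\qquad h=\max_Xq^-,\qquad D=\F(u)-\Theta=\tfrac12Q(v).$$
The set $\K$ is a convex cone. So, if $f\in\partial\F(u)$, then
\begin{equation}\label{e:sigma}
\cL v=f+\sigma\qquad\text{and}\qquad\langle\sigma,u\rangle=0,
\end{equation}
where $\sigma\in H^{-1}$ is a non-negative measure supported in $X$.

Every homogeneous polynomial in $x'$ has a homogeneous harmonic extension which is even in $x_d$. In the case (TH), the extension of $|x'|^{2m}$ gives a function $\psi_0\in E$ with $\psi_0=1$ on $X$.

\subsection{The inequality above the critical level}

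\begin{prop}[Sharp constrained \L ojasiewicz inequality]\label{p:loja}
Let $u\in\K$ satisfy $\|u\|\le R$ and $D\ge0$. Let $f\in\partial\F(u)$ and $\eps=\|f\|$. Then
\begin{equation}\label{e:v}
\|v\|_{H^1}^2\le C(D+\eps^2).
\end{equation}
Moreover, if $\eps\le1/2$, then
\begin{equation}\label{e:loja}
D\le C\begin{cases}\eps^2&\text{if }n=1,\\ \eps^2|\log\eps|&\text{if }n=2,\\ \eps^{1+2/n}&\text{if }n\ge3.\end{cases}
\end{equation}
The constant $C$ depends only on $\M$, $\lambda$ and $R$.
\end{prop}

\begin{proof}
We first claim that $\sigma(X)\le C\eps$. In the case (TH), we test \eqref{e:sigma} with $\psi_0$. In the case (OB), we test it with $u-p_0$ and get $0\le2D=\langle f,u-p_0\rangle-\sigma(X)/\lambda$. This proves the claim. Testing \eqref{e:sigma} with the elements of $E_-$, we then find $\|P_-v\|\le C\eps$. Since $Q$ is coercive on $(E\oplus E_-)^\perp$, we obtain \eqref{e:v}. Next,
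\begin{equation}\label{e:2D}
2D=\langle f,v\rangle-\langle\sigma,q\rangle\le\eps\|v\|+Ch\eps,
\end{equation}
and so $D\le C(\eps^2+h\eps)$ by \eqref{e:v}.

It remains to estimate $h$, which we may assume positive. The function $q$ is bounded in $C^2$, and its gradient along $X$ vanishes at a minimum point $x_0$ of $q|_X$. Thus $v\ge-q\ge h/2$ on $X\cap B_r(x_0)$, where $r=c\sqrt h$. Let $\pi$ be the normalized volume measure of $X\cap B_r(x_0)$, and let $\mathcal G$ be the inverse of $\cL$ on $E^\perp$, extended by zero on $E$. Its kernel is bounded by $Ck_n(\dist(x,y))$, where
$$k_1=1,\qquad k_2(r)=1+|\log r|,\qquad k_n(r)=r^{2-n}\quad\text{for }n\ge3.$$
Since $\dim X\ge n-1$, the function $\mathcal G\pi$ is continuous and $|\mathcal G\pi|\le Ck_n(r)$. Therefore
$$\frac h2\le\langle\pi,v\rangle=\langle f+\sigma,\mathcal G\pi\rangle\le C\eps\,k_n(c\sqrt h).$$
So $h$ is at most $C\eps$, $C\eps|\log\eps|$ and $C\eps^{2/n}$ in the three cases, respectively.
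\end{proof}

For $n\ge3$ this is the inequality of \cite[Propositions 4.4 and 4.5]{CSV} with the exponent $\gamma=\frac2{n+2}$, in place of $\frac1{n+2}$ and $\frac1{n+1}$.

\begin{prop}\label{p:rate}
Let $u$ be a solution with $D(t)\ge0$ for every $t$. Then $\|u(t)-p\|$ is non-increasing for every $p\in\cS$. Moreover, there is $\varphi\in\cS$ such that $\|u(t)-\varphi\|_{H^1}\le C\cR_n(ct)$ for $t\ge1$. The constants depend only on $\M$, $\lambda$ and a bound on $\|u_0\|_{H^1}$.
\end{prop}

\begin{proof}
The first claim is the analogue of Monneau's formula \cite{Mo}. By \eqref{e:sigma},
$$\frac12\frac d{dt}\|u-p\|^2=-\langle f,u-p\rangle=-2D-\langle\sigma,p\rangle\le0.$$
Hence $u$ is bounded in $L^2$ and Proposition \ref{p:loja} applies at all times. We have $D'=-\eps^2$ and $D\le D(0)$. So, as long as $D>0$, \eqref{e:loja} gives
$$D'\le-cD,\qquad D'\le-\frac{cD}{\log(C/D)},\qquad D'\le-cD^{\frac{2n}{n+2}},$$
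for $n=1$, $n=2$ and $n\ge3$, respectively. These inequalities are trivially true when $\eps>1/2$. Thus $D(t)$ is at most $Ce^{-ct}$, $Ce^{-c\sqrt t}$ and $Ct^{-\frac{n+2}{n-2}}$, respectively.

By \eqref{e:energy}, $\|u(t')-u(t)\|\le\sqrt{tD(t)}$ for $t\le t'\le2t$. Summing over dyadic intervals, we find that $u(t)$ converges in $L^2$ to some $\varphi\in\K$, with the stated rate. By \eqref{e:v}, $v\to0$ along a sequence of times, so $\varphi\in\cS$. Finally, $\|\nabla(u-\varphi)\|^2=2D+\lambda\|u-\varphi\|^2$.
\end{proof}

\subsection{Slowly converging solutions}

\begin{prop}\label{p:slow}
Let $n\ge2$. Suppose that there is $p\in\cS$ whose zero set $Z$ in $X$ is non-empty and consists of non-degenerate minima of $p|_X$. Then there is a solution with $D(t)\ge0$ for every $t$, and $\dist_{L^2}(u(t),\cS)\ge c\cR_n(Ct)$ for $t\ge1$.
\end{prop}

\begin{proof}
Let $\Psi(a)=a^2/|\log a|$ if $n=2$, and $\Psi(a)=a^{1+n/2}$ if $n\ge3$. Then $\Psi(a)=o(a^2)$ as $a\to0$. We will use the following standard capacity bound. Given $\#Z$ balls of radius $C\sqrt a$ centered on $X$, there is $\zeta\ge0$ such that $\zeta\ge Ca$ on these balls and $\|\zeta\|^2_{H^1}\le C'\Psi(a)$.

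\emph{Step 1. An upper bound on the energy.} In the setting of Proposition \ref{p:loja}, suppose that $\|u-p\|$ is small and that $h>0$. Then $q$ is close to $p$ in $C^2$. So $q|_X$ is uniformly convex near $Z$ and positive elsewhere, and $X\cap\{q<0\}$ is contained in $\#Z$ balls of radius $C\sqrt h$. Hence there is $\zeta$ with $q+\zeta\in\K$ and $\|\zeta\|_{H^1}^2\le C\Psi(h)$. We have $-\langle\sigma,q\rangle\le\langle\sigma,\zeta\rangle=\langle\cL v-f,\zeta\rangle$. Together with \eqref{e:v} and the identity in \eqref{e:2D}, this gives
\begin{equation}\label{e:Dcap}
D\le C_1\big(\eps^2+\Psi(h)\big).
\end{equation}

\emph{Step 2. The initial datum.} Let $\phi=p_0-p$ in the case (OB) and $\phi=\psi_0$ in the case (TH). Then $\phi\in E$ and $\phi>0$ on $Z$. On $X$ we have $p\ge c\dist(\cdot,Z)^2$. So, for small $a>0$, there is $\zeta_a$ with $\|\zeta_a\|^2_{H^1}\le C\Psi(a)$ and
$$u_0^y=p-a\phi+y+\zeta_a\in\K\quad\text{for every}\quad y\in E_-\text{ with }\|y\|\le a.$$
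The corresponding solutions $u^y$ satisfy
$$D(0)=\tfrac12Q(y+\zeta_a)\le-c\|y\|^2+C\Psi(a)\qquad\text{and}\qquad ca\le h(0)\le Ca.$$
If $\|y\|=a$, then $D(t)<0$, and so $P_-(u^y(t)-p_0)\ne0$, for every $t\ge0$. At $t=0$ the map $y\mapsto P_-(u^y(t)-p_0)$ is $y+P_-\zeta_a$, which has degree one. So it has a zero for every $t$, and at this zero $D(t)\ge0$. The sets $\{y:\|y\|\le a,\ D(t)\ge0\}$ are thus non-empty, compact and decreasing in $t$. We fix $y$ in their intersection and set $u=u^y$. By Proposition \ref{p:rate}, $\|u(t)-p\|\le Ca$ and $h(t)\le Ca$ for every $t$, and $h(t)\to0$.

\emph{Step 3. The lower bound.} Choose $M\ge2C_1$, independent of $a$, such that $D(0)\le M\Psi(h(0))$. We have $|h'|\le C\eps$ and $0\le\Psi'(h)\le C\Psi(h)/h$. At a time when $h>0$ and $D\ge M\Psi(h)$, \eqref{e:Dcap} gives $\eps^2\ge\Psi(h)$. Hence, if $a$ is small,
$$\frac d{dt}\big(D-M\Psi(h)\big)\le-\eps^2+CM\eps\frac{\Psi(h)}h\le-\eps^2\Big(1-CM\frac{\sqrt{\Psi(h)}}h\Big)\le0.$$
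So $D\le M\Psi(h)$ as long as $h$ stays positive. Let $t_j$ be the first time at which $h$ equals $h_j:=2^{-j}h(0)$. By \eqref{e:energy},
$$h_j^2\le C\|u(t_{j+1})-u(t_j)\|^2\le C(t_{j+1}-t_j)\Psi(h_j).$$
For $j\ge1$, this gives $t_j\ge cj^2$ if $n=2$, and $t_j\ge c\,2^{j(n-2)/2}$ if $n\ge3$. Since $h\ge h_{j+1}$ on $[t_j,t_{j+1}]$, we get $h(t)\ge c\cR_n(Ct)$ for $t\ge1$. Finally, $\dist_{L^2}(u,\cS)\ge\dist_{L^2}(q,\cS)\ge ch$.
\end{proof}

\subsection{The obstacle problem on the sphere below the critical level}
Here we consider \eqref{e:obM} on $\mS$, with $0<\lambda\le2d$.

\begin{lm}\label{l:caps}
Let $\varphi\notin\cS\cup\{0\}$ be a stationary solution. Then $U=\{\varphi>0\}$ is a spherical cap with $\overline U\ne\mS$. Moreover, every $z\in H^1_0(U)$ with $\cL z=0$ in $U$ has the form $Y\varphi$, where $Y$ is an infinitesimal rotation.
\end{lm}

\begin{proof}
By the regularity theory for the obstacle problem, $\varphi\in W^{2,r}(\mS)$ for every $r<\infty$, and $\Delta\varphi+\lambda\varphi=\ind_U$. As $\varphi\notin\cS$, the complement of $U$ has positive measure. We claim that, after a rotation,
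$$\varphi=\varphi(x_d),\qquad U=\{x_d>c\}\text{ with }|c|<1,\qquad\varphi'>0\text{ on }]c,1[.$$

If $\lambda=2d$, the $2$-homogeneous extension of $\varphi$ solves the obstacle problem in $\R^d$. By Caffarelli's classification \cite{Ca}, $\varphi=\frac12(x_d^+)^2$. If $\lambda<2d$ and $d=2$, then each component of $U$ is an arc of length $2\pi/\sqrt\lambda>\pi$, on which $\varphi=(1-\cos\sqrt\lambda\,\vartheta)/\lambda$. So there is only one.

Let $\lambda<2d$ and $d\ge3$. Then $Q$ is positive definite on the functions orthogonal to $1,x_1,\dots,x_d$. For an infinitesimal rotation $Y$, the function $Y\varphi\in H^1$ is continuous, vanishes outside $U$, and solves $\cL(Y\varphi)=0$ in $U$. Hence $Q$ vanishes on $Y\varphi$, and on its restriction to any union of nodal domains. Choose the coordinates so that $\int_\mS x\,\varphi$ is a multiple of $e_d$. If $Y$ fixes $e_d$, then $Y\varphi$ is orthogonal to $1,x_1,\dots,x_d$, and so $Y\varphi=0$. Thus $\varphi=\varphi(x_d)$.

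Now take $Y=x_1\partial_d-x_d\partial_1$, so that $Y\varphi=x_1\varphi'(x_d)$. If $\{\varphi'\ne0\}\subset\,]-1,1[$ had two components, then $Q$ would vanish on a two-dimensional space of functions of the form $x_1\phi(x_d)$. A non-zero element of this space would be orthogonal to $1,x_1,\dots,x_d$, which is impossible. So $\{\varphi'\ne0\}$ is an interval, and $\varphi$ is monotone. Since $\varphi$ is analytic in $U$, the claim follows.

We now expand $z$ in spherical harmonics of degree $k$ in $x'/|x'|$; if $d=2$, only $k=0,1$ occur. For $k=0$, the regular solutions are the multiples of $\varphi-1/\lambda$, which does not vanish on $\partial U$. For $k=1$, they are spanned by the functions $x_i\varphi'(x_d)$, $i<d$, which have the form $Y\varphi$. Since $\varphi'>0$, $\lambda$ is the lowest Dirichlet eigenvalue for $k=1$. For $k\ge2$ the lowest eigenvalue is strictly larger.
\end{proof}

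\begin{prop}\label{p:caps}
Let $\varphi\notin\cS$ be a stationary solution. If $u\in\K$ is close enough to $\varphi$ in $L^2$ and $f\in\partial\F(u)$, then $\F(u)-\F(\varphi)\le C\|f\|^2$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the orbit of $\varphi$ under rotations. By \eqref{e:convex}, it is enough to prove that $\dist_{L^2}(u,\mathcal O)\le C\|f\|$. If this fails, there are $u_j$ and $f_j\in\partial\F(u_j)$ with $h_j=\dist_{L^2}(u_j,\mathcal O)\to0$ and $\|f_j\|=o(h_j)$. After rotations, $h_j=\|u_j-\varphi\|$. Then $z_j=(u_j-\varphi)/h_j$ is orthogonal to every $Y\varphi$.

Let $T\tilde f$ now denote the minimizer of $\frac12\|w\|_{H^1}^2+\int_{\{\varphi=0\}}w-\langle\tilde f,w\rangle$ among the functions $w\ge-\varphi$. Then $h_jz_j=T\big(f_j+(\lambda+1)h_jz_j\big)$. The critical cone of this obstacle problem is $H^1_0(U)$, with $U=\{\varphi>0\}$. Mignot's theorem applies as in \eqref{e:mignot}. So a subsequence of $z_j$ converges strongly to some $z\in H^1_0(U)$, with $\|z\|=1$ and $\cL z=0$ in $U$. If $\varphi=0$, this is absurd. Otherwise it contradicts Lemma \ref{l:caps}, because $z$ is orthogonal to every $Y\varphi$.
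\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:1}}
The stationary solution has rate $+\infty$. For all the other solutions, (i) is Proposition \ref{p:limit}. Part (ii) is Proposition \ref{p:real}.\qed

\subsection{Proof of Theorem \ref{t:2}}
If $\Lambda=\emptyset$, then $b=0$, so $N$ is non-increasing by \eqref{e:dN} and \eqref{e:moduli} is trivial. Otherwise the results of Section \ref{s:lower} apply.

Suppose that $u_0\ne\varphi$ and $\mu(u)=+\infty$. Then $N\to\infty$ by Proposition \ref{p:limit}. By Proposition \ref{p:growth}, $t_*<\infty$ and $\|w(t)\|\ge c(t_*-t)^{1/\eps}$. This proves (OB). In the case (TH) it contradicts Lemma \ref{l:ess}, so the rate is finite. By Theorem \ref{t:1} and Remark \ref{r:cone}, the set of the rates is the even Dirichlet spectrum of $B_1\setminus\Lambda$.

Now let $\mu=\mu(u)<\infty$. For large $t$ we have $s\ge ct$ and $\|f\|\le C\|w\|$. Moreover, $N+A^2\Omega(A\|w\|)$ decreases to $\mu$. By \eqref{e:Nk} and \eqref{e:moduli},
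$$\frac{ds}{dt}=\kappa\ge\mu-A^2\Omega(A\|w\|)-C\omega(C\|w\|)\ge\mu-\frac Ct.$$
Integrating, and using $\|\nabla w\|^2\le N\|w\|^2$, we get $\|w(t)\|_{H^1}\le Ct^Ce^{-\mu t}$.\qed

\subsection{Proof of Theorem \ref{t:3}}
(i) If $D(t)\ge0$ for every $t$, we apply Proposition \ref{p:rate}. So we may assume that $D(t)<0$ for $t\ge t_0$.

In the case (TH), let $H=\|u\|^2$. By \eqref{e:sigma}, $\langle f,u\rangle=2D$. Hence $H'=-4D$ and, for $t\ge t_0$,
$$\Big(\frac DH\Big)'=\frac{\langle f,u\rangle^2-\|f\|^2\|u\|^2}{H^2}\le0.$$
Thus $H'\ge cH$ for $t\ge t_0$, and $\|u\|$ grows exponentially.

In the case (OB), let $I=\int_\mS u$. Testing \eqref{e:flow} with $v=u+1$ gives $I'\ge\lambda I-|\mS|$. If $\lambda I>|\mS|$ at some time, then $I$, and so $\|u\|$, grows exponentially. Otherwise $u$ is bounded in $L^1$. The interpolation inequality $\lambda\|u\|^2\le\frac12\|\nabla u\|^2+C\|u\|_{L^1}^2$ then gives $\F(u)\ge\frac14\|\nabla u\|^2-C$. So $u$ is bounded in $H^1$ and $\int_0^\infty\|f\|^2\,dt<\infty$. Choose $t_j\to\infty$ such that $f(t_j)\to0$ in $L^2$ and $u(t_j)\rightharpoonup\varphi$ in $H^1$. Then $\varphi$ is stationary and, by \eqref{e:convex}, $\F(u(t))$ decreases to $\F(\varphi)$. In particular $\F(\varphi)<\Theta$, and so $\varphi\notin\cS$.

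Let $\tilde D=\F(u)-\F(\varphi)$. If $\tilde D$ vanishes at some time, then $u=\varphi$ from then on. Otherwise, while $u$ stays in a fixed small $L^2$ ball around $\varphi$, Proposition \ref{p:caps} gives
$$\tilde D'\le-c\tilde D\qquad\text{and}\qquad\|u'\|\le-C\big(\tilde D^{1/2}\big)'.$$
For large $j$, the second inequality shows that $u$ never leaves this ball after the time $t_j$. Then $\tilde D$ decays exponentially, and $\|u(t)-\varphi\|\le C\tilde D(t)^{1/2}$. By \eqref{e:convex}, $\|\nabla(u-\varphi)\|^2\le2\tilde D+\lambda\|u-\varphi\|^2$. So the convergence is exponential in $H^1$, which proves (i).

(ii) In the case (OB), let $p=\frac{1-x_d^2}{2(d-1)}$. In the case (TH), let $p$ be the even harmonic extension of $|x'|^{2m-2}(|x'|^2-x_1^2)$, which equals $1-x_1^2$ on $X$. In both cases $p\in\cS$, and $p|_X$ has exactly two zeros, both non-degenerate. The conclusion follows from Propositions \ref{p:slow} and \ref{p:rate}.\qed

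\end{document}
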